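\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[3]{\lVert #1\rVert_{\ell^{#2}(#3)}}
\newcommand{\Norm}[2]{\lVert #1\rVert_{#2}}

\begin{document}

\title[Heat kernel bounds for degenerate long-range conductances]
{A short proof of heat kernel bounds and anchored Nash inequalities
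for degenerate conductances with long-range jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the on-diagonal heat kernel bound of Andres,
  Chen, Slowik and Yin for random walks with degenerate conductances and
  long-range jumps. It rests on one linear differential inequality for an
  $L^2$-norm with a time-dependent polynomial weight, and it uses only balls
  centred at the starting point. The constant improves, and jump moments of
  order $m>d/2$, $m\geq2$, suffice in place of $m>d$. The local inequality
  used in the proof also yields the anchored Nash inequalities without a
  covering argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Nash \cite{Na58}, a standard way to prove that a heat kernel
decays like $t^{-d/2}$ has been to bound the $L^2$-norm of a function by its
energy and its $L^1$-norm. By \cite{CKS87}, such an inequality characterises
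decay that is uniform in the starting point. In a random conductance model
with degenerate weights this uniformity is lost, and traps may slow down the
decay even at a fixed point \cite{BBHK08}. Under moment conditions on the
weights and their inverses, diffusive bounds have been obtained from parabolic
regularity theory, see \cite{ADS16,BS22} for nearest neighbour walks and
\cite{CKW24} for variable speed walks with long-range jumps.

Mourrat and Otto \cite{MO16} found a route closer to Nash's. Their anchored
Nash inequality contains a third factor, an $L^2$-norm weighted by a power of
the distance to the starting point. Andres, Chen, Slowik and Yin \cite{ACSY26}
recently extended this method to unbounded conductances, long-range jumps,
general speed measures and graphs that are regular only on large scales. In
both papers the inequality is proved by covering a large ball with smaller
ones and optimising over the two radii. It leads to two coupled non-linear
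differential inequalities, for the weighted and the unweighted norm of the
heat kernel, which are closed by a bootstrap.

In this paper we prove the heat kernel bound of \cite{ACSY26} without these
steps. We use a weight that equals one on a ball of radius of order $\sqrt t$
and grows polynomially outside it. Outside the ball the weight decreases in
time, and this alone makes the weighted norm decay. Inside the ball the decay
comes from the energy, by the Sobolev and H\"older inequalities. The two
effects add up to a single linear differential inequality.

\subsection{The model}

Let $\bV$ be the vertex set of an infinite, connected and locally finite
graph, with adjacency relation $\sim$ and graph distance $d(x,y)$. Fix
$o\in\bV$ and put
\[
  |x|:=d(o,x),\qquad \eta(x):=1\vee|x|,\qquad B(R):=\{x\in\bV:|x|\leq R\}.
\]
The conductances form a symmetric function $W\colon\bV\times\bV\to[0,\infty)$
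with $W(x,y)>0$ for $x\sim y$ and $\mu(x):=\sum_yW(x,y)<\infty$. Diagonal
values play no role, so we take $W(x,x)=0$. We set
\begin{gather*}
  \mu_m(x):=\sum_{y\in\bV}W(x,y)\,d(x,y)^m,\qquad
  \nu(x):=\sum_{y\sim x}W(x,y)^{-1},\\
  \cE(f,g):=\frac12\sum_{x,y\in\bV}W(x,y)\,(f(x)-f(y))\,(g(x)-g(y)),
  \qquad \cE(f):=\cE(f,f).
\end{gather*}
A speed measure is a function $\theta\colon\bV\to(0,\infty)$. It determines
the minimal Markov chain $X$ with jump rates $W(x,y)/\theta(x)$, whose heat
kernel is $p_\theta(t,x,y):=\mathrm P_x[X_t=y]/\theta(y)$. For $A\subset\bV$
we write $\norm{f}{r}{A,\theta}^r:=\sum_{x\in A}|f(x)|^r\theta(x)$, and we
omit $\theta$ if $\theta\equiv1$. For finite $A$ we also use the averages
\[
  (f)_A:=\frac1{|A|}\sum_{x\in A}f(x),\qquad
  \Norm{f}{r,A}:=\bigl((|f|^r)_A\bigr)^{1/r},\qquad
  \Norm{f}{\infty,A}:=\max_A|f|.
\]

Throughout, $d\geq2$ and $p,q\in(1,\infty]$ are fixed and satisfy
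$1/p+1/q<2/d$. Define $\kappa\in(0,1/d]$ and $d',\rho,\rho_*$ by
\begin{equation}\label{eq:exponents}
  \kappa:=\frac1d-\frac1{2p}-\frac1{2q},\qquad
  \frac2{d'}=\frac2d-\kappa,\qquad
  \frac2\rho=1+\frac1q,\qquad
  \frac1{\rho_*}=\frac1\rho-\frac1{d'}.
\end{equation}
Then $1<\rho\leq2\leq d<d'$ and
\begin{equation}\label{eq:gap}
  \frac1p+\frac2{\rho_*}\;=\;1-\kappa.
\end{equation}

\begin{assumption}\label{ass:graph}
  There are $R_1,\delta_{\mathrm S}\geq1$ and
  $c_{\mathrm{reg}},C_{\mathrm{reg}},C_{\mathrm S}\in(0,\infty)$ such that,
  for all $R\geq R_1$ and $f\colon\bV\to\bbR$,
  \begin{gather}
    c_{\mathrm{reg}}R^d\;\leq\;|B(R)|\;\leq\;C_{\mathrm{reg}}R^d,
    \label{eq:volume}\\
    \norm{f-(f)_{B(R)}}{\rho_*}{B(R)}\;\leq\;C_{\mathrm S}\,R^{1-d/d'}
    \Biggl(\sum_{\substack{x,y\in B(\delta_{\mathrm S}R)\\x\sim y}}
    |f(x)-f(y)|^\rho\Biggr)^{\!1/\rho}.\label{eq:sobolev}
  \end{gather}
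\end{assumption}

\begin{remark}\label{rem:graph}
  This is the special case $x=o$, $r=R$ of \cite[Assumption~1.1]{ACSY26} for
  the exponents \eqref{eq:exponents}. The restriction $r\geq C_0R^{\alpha_0}$
  imposed there is met once $R_1$ is multiplied by $(1\vee C_0)^2$. Examples
  are $\bbZ^d$, with $R_1=1$, and the percolation clusters of
  \cite[Section~1.4]{ACSY26}.
\end{remark}

\subsection{Main results}

The constants $C_i$ below depend only on $d,p,q,m$ and on
$c_{\mathrm{reg}},C_{\mathrm{reg}},C_{\mathrm S},\delta_{\mathrm S}$. In
particular they do not depend on $W$, $\theta$ or $R_1$. We begin with the
functional inequalities, in which the weights enter through
\[
  \cM_\theta:=\sup_{R\geq1}\,\Norm{1\vee\theta}{p,B(R)}\,
  \Norm{1\vee\nu}{q,B(R)},\qquad
  \cN_\theta:=\sup_{R\geq1}\,\Norm{1\vee\theta^{-1}}{1,B(R)}.
\]

\begin{theorem}[Anchored Nash inequalities]\label{thm:nash}
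  Let Assumption~\ref{ass:graph} hold and let
  $\cM:=\cM_\theta\vee\cN_\theta$ be finite. Given $m>0$ and
  $\tau\in[0,\kappa]$, define $\alpha,\beta,\gamma$ by
  \begin{equation}\label{eq:abc}
    \alpha+\beta+\gamma=1,\qquad\beta=\tau\alpha,\qquad
    m\gamma=(2-d\tau)\,\alpha.
  \end{equation}
  Then, for all $f\colon\bV\to\bbR$ for which the factors on the right are
  finite,
  \begin{equation}\label{eq:nash}
    \norm{f}{2}{\bV,\theta}^2\;\leq\;
    C_1R_1^2\,\cM_\theta^{\alpha+\gamma}\cN_\theta^{\beta+\gamma}\,
    \cE(f)^\alpha\,\norm{f}{1}{\bV,\theta}^{2\beta}\,
    \norm{\eta^{m/2}f}{2}{\bV,\theta}^{2\gamma}.
  \end{equation}
  If $d\geq3$, the product
  $\cM_\theta^{\alpha+\gamma}\cN_\theta^{\beta+\gamma}$ may be replaced by
  $\cM$.
\end{theorem}

Our principal result is the heat kernel bound. Its proof does not use
Theorem~\ref{thm:nash}.

\begin{theorem}[On-diagonal heat kernel bound]\label{thm:hk}
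  Let $d\geq3$ and let Assumption~\ref{ass:graph} hold. Suppose that, for
  some $m\geq2$ with $m>d/2$,
  \[
    \cM_0:=\sup_{R\geq1}\,\bigl(\Norm{1\vee\mu_m}{p,B(R)}
    +\Norm{1\vee\theta}{p,B(R)}\bigr)\,\Norm{1\vee\nu}{q,B(R)}\;<\;\infty.
  \]
  Then, for all $t>0$,
  \begin{equation}\label{eq:hk}
    p_\theta(t,o,o)\;\leq\;C_2\,\bigl(R_1^d+\cM_0^{1/\kappa}\bigr)\,t^{-d/2}.
  \end{equation}
\end{theorem}

The next remark relates these statements and their proofs to earlier work.

\begin{remark}
  (i) Theorem~\ref{thm:hk} contains both parts of \cite[Theorem~1.5]{ACSY26}.
  That result assumes $m>d$ and, if long jumps are present, $p>d/(m-2)$. Its
  prefactor is a constant times
  \[
    R_0^{(1/p+1/q)m\gamma/(2\beta)}\,R_1^{m/\beta}\,
    \cM_0^{(1+m\gamma)/\beta}\,\bigl(1+\mu_m(o)/\theta(o)\bigr),
    \qquad R_0\geq1.
  \]
  The exponents come from \cite[Lemma~2.2]{ACSY26}, which is applied in that
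  paper with $a=d/p+d/q$. (The value $a=d/q$ displayed in the lemma
  corresponds to $p=\infty$.) They are given by \eqref{eq:abc} with
  $\tau=\kappa$. Since $d<m/\beta$ and
  $1/\kappa=\alpha/\beta<(1+m\gamma)/\beta$, the bound \eqref{eq:hk} is the
  stronger one.

  \smallskip
  (ii) The cases $\tau=0$ and $\tau=\kappa$ of Theorem~\ref{thm:nash} give
  \cite[Theorems~1.3 and~1.4]{ACSY26}. In the latter, homogeneity requires
  the last exponent to be read as $2\gamma$. We need neither a uniform lower
  bound on $\theta$ nor regularity on small scales. Those theorems are stated
  with a prefactor $CR_1^m\cM$, $m\geq2$. For $d=2$ we obtain this form with
  $C=C_1\cN_\theta^\gamma$, and Appendix~\ref{app:two} shows that in this
  dimension $C$ cannot in general be independent of the weights.

  \smallskip
  (iii) Several ingredients are borrowed. The time change in
  Section~\ref{sec:timechange} is that of \cite{ACSY26}; we merely retain a
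  factor that is discarded there. Lemma~\ref{lem:sobolev} is the usual way to
  insert degenerate weights into a Sobolev inequality, cf.\ \cite{ADS15}. The
  annulus in Section~\ref{sec:anchored} comes from \cite{MO16}. The identity
  behind Lemma~\ref{lem:weight} is the basis of Davies' method
  \cite{CKS87,Da93}, and a version of it occurs in \cite[Lemma~3.2]{ACSY26}.

  \smallskip
  (iv) Inequality \eqref{eq:super} below is a local super-Poincar\'e
  inequality in the sense of Wang \cite{Wa00}. Inequalities of this type are
  combined with time-independent Lyapunov weights in \cite{BBGM12,BGW15}.
  Time-dependent weights are familiar from the integral maximum principle,
  see \cite{Gr97}, and in \cite{GNO15,AN19} polynomial ones serve to upgrade
  an on-diagonal bound that is already known. Here the weight produces the
  on-diagonal bound itself. The mechanism is analogous to the spectral gap of
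  the Euclidean heat equation in self-similar variables on
  $L^2((1+|x|^2)^m\,\dd x)$ for $m>d/2$, see \cite{GW02}.
\end{remark}

\subsection{Application to ergodic random conductances}

Let $\bV=\bbZ^d$ and $o=0$. Let $(W^\omega,\theta^\omega)$ be random, with a
law $\mathbb P$ that is invariant and ergodic under lattice shifts. We add a
superscript $\omega$ to the associated quantities.

\begin{theorem}[Quenched bound]
  Let $d\geq3$, $m\geq2$ and $m>d/2$. If
  $\theta^\omega(0),\mu_m^\omega(0)\in L^p(\mathbb P)$ and
  $\nu^\omega(0)\in L^q(\mathbb P)$, then almost surely
  $\cM_0^\omega<\infty$ and
  \[
    p^\omega(t,0,0)\;\leq\;2C_2\,(\cM_0^\omega)^{1/\kappa}\,t^{-d/2},
    \qquad t>0.
  \]
\end{theorem}

\begin{proof}
  The averages in $\cM_0^\omega$ are almost surely bounded by the ergodic
  theorem, and Theorem~\ref{thm:hk} applies with $R_1=1$.
\end{proof}

For $d=3$ one may take $m=2$. With $\theta^\omega\equiv1$, the hypotheses are
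then the moment conditions under which the quenched invariance principle is
proved in \cite{BCKW21}.

\medskip
Section~\ref{sec:nash} contains a Nash inequality on centred balls and the
proof of \eqref{eq:nash}. Theorem~\ref{thm:hk} is proved in
Section~\ref{sec:hk}, which relies only on Section~\ref{sec:local}. The
appendix deals with the prefactor in Theorem~\ref{thm:nash}. The letter $c$
stands for a constant with the same dependencies as the $C_i$, whose value may
vary from line to line.

\section{Nash inequalities}\label{sec:nash}

In this section Assumption~\ref{ass:graph} is in force, and $\theta$ is any
speed measure for which $\cM_\theta$ and $\cN_\theta$ are finite.

\subsection{Nash inequality on centred balls}\label{sec:local}

We first express \eqref{eq:sobolev} in terms of the energy.

\begin{lemma}\label{lem:sobolev}
  For $R\geq R_1$, $B=B(R)$ and $f\colon\bV\to\bbR$,
  \[
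    \Norm{1\vee\theta}{p,B}\,\Norm{f-(f)_B}{\rho_*,B}^2
    \;\leq\;c\,\cM_\theta\,R^{2-d}\,\cE(f).
  \]
\end{lemma}

\begin{proof}
  Let $B':=B(\delta_{\mathrm S}R)$. Since $2/\rho=1+1/q$, H\"older's
  inequality gives
  \[
    \Biggl(\sum_{x,y\in B',\,x\sim y}|f(x)-f(y)|^\rho\Biggr)^{\!2/\rho}
    \;\leq\;2\,|B'|^{1/q}\,\Norm{\nu}{q,B'}\,\cE(f).
  \]
  Insert this into the square of \eqref{eq:sobolev} and divide by
  $|B|^{2/\rho_*}$. By \eqref{eq:volume}, the resulting power of $R$ is
  $2-2d/d'-2d/\rho_*+d/q=2-d$. Finally,
  $\Norm{1\vee\theta}{p,B}\leq c\,\Norm{1\vee\theta}{p,B'}$, again by
  \eqref{eq:volume}.
\end{proof}

\begin{prop}\label{prop:local}
  For $R\geq R_1$ and $f\colon\bV\to\bbR$, put $D:=\cM_\theta R^2\cE(f)$ and
  $L:=\cN_\theta R^{-d}\norm{f}{1}{B(R),\theta}^2$. Then
  \begin{equation}\label{eq:local}
    \norm{f}{2}{B(R),\theta}^2\;\leq\;
    c\,\bigl(D^{1/(1+\kappa)}L^{\kappa/(1+\kappa)}+L\bigr).
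  \end{equation}
  Consequently, for every $\varepsilon\in(0,1]$,
  \begin{equation}\label{eq:super}
    \norm{f}{2}{B(R),\theta}^2\;\leq\;\varepsilon R^2\,\cE(f)
    +c\,(\cM_\theta/\varepsilon)^{1/\kappa}\,\cN_\theta\,R^{-d}\,
    \norm{f}{1}{B(R),\theta}^2.
  \end{equation}
\end{prop}

\begin{proof}
  As $\cE(|f|)\leq\cE(f)$, we may assume $f\geq0$. Let $B:=B(R)$ and
  $h:=(f-(f)_B)_+$. Then $0\leq h\leq f$ and $f^2\leq h^2+2(f)_Bf$, so
  \begin{equation}\label{eq:split}
    \Norm{f^2\theta}{1,B}\;\leq\;
    \Norm{h^2\theta}{1,B}+2\,(f)_B\,\Norm{f\theta}{1,B}.
  \end{equation}
  We have $(h^2\theta)^{1+\kappa}=(h\theta)^{2\kappa}\,\theta^{1-\kappa}\,h^2$,
  and $2\kappa+(1-\kappa)/p+2/\rho_*\leq1+\kappa$ by \eqref{eq:gap}. Hence
  H\"older's inequality and Lemma~\ref{lem:sobolev} give
  \[
    \Norm{h^2\theta}{1,B}^{1+\kappa}
    \;\leq\;\Norm{h\theta}{1,B}^{2\kappa}\,\Norm{\theta}{p,B}^{1-\kappa}\,
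    \Norm{h}{\rho_*,B}^2
    \;\leq\;c\,\Norm{f\theta}{1,B}^{2\kappa}\,R^{-d}D.
  \]
  By the Cauchy--Schwarz inequality,
  $(f)_B^2\leq\cN_\theta\Norm{f^2\theta}{1,B}$. So the last term in
  \eqref{eq:split} is at most
  $\frac12\Norm{f^2\theta}{1,B}+2\cN_\theta\Norm{f\theta}{1,B}^2$. Absorbing
  the first summand on the left and multiplying by $|B|$, we get
  \eqref{eq:local}. Young's inequality then gives \eqref{eq:super}.
\end{proof}

\subsection{Anchored Nash inequalities}\label{sec:anchored}

\begin{proof}[Proof of \eqref{eq:nash}]
  Write $U:=\norm{f}{2}{\bV,\theta}^2$, $I:=\norm{f}{1}{\bV,\theta}$ and
  $J:=\norm{\eta^{m/2}f}{2}{\bV,\theta}^2$. For $R\geq R_1$, let $D$ and $L$
  be as in Proposition~\ref{prop:local} and put
  $H:=\cM_\theta\cN_\theta R^{-m}J$. Note that
  \begin{equation}\label{eq:tail}
    \norm{f}{2}{\bV\setminus B(R),\theta}^2\;\leq\;R^{-m}J\;\leq\;H.
  \end{equation}

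  \textsc{Step 1.} Let $\Lambda:=(2C_{\mathrm{reg}}/c_{\mathrm{reg}})^{1/d}$,
  $B:=B(\Lambda R)$ and $A:=B\setminus B(R)$, so that $|A|\geq|B|/2$. Using
  the Cauchy--Schwarz inequality and \eqref{eq:tail} for the second bound, we
  have
  \begin{equation}\label{eq:annulus}
    |(f)_A-(f)_B|\leq2\,\Norm{f-(f)_B}{\rho_*,B},\qquad
    (f)_A^2\leq4\,\cN_\theta\,|B|^{-1}R^{-m}J.
  \end{equation}
  By \eqref{eq:gap}, \eqref{eq:annulus} and Lemma~\ref{lem:sobolev},
  \[
    \norm{f}{2}{B,\theta}^2\;\leq\;|B|\,\Norm{\theta}{p,B}\,
    \bigl(3\,\Norm{f-(f)_B}{\rho_*,B}+|(f)_A|\bigr)^2\;\leq\;c\,(D+H).
  \]
  Adding \eqref{eq:tail}, we obtain
  \begin{equation}\label{eq:poincare}
    U\;\leq\;c\,(D+H).
  \end{equation}

  \textsc{Step 2.} If $L\geq D$ we use \eqref{eq:poincare}. If $L<D$ we use
  \eqref{eq:local}, \eqref{eq:tail} and $\tau\leq\kappa$. In both cases
  $U\leq c\,(D^{1/(1+\tau)}L^{\tau/(1+\tau)}+H)$. Therefore
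  \[
    U\;\leq\;c\,\bigl(R^bP+R^{-m}Z\bigr),\qquad R\geq R_1,
  \]
  where
  \[
    b:=\frac{2-d\tau}{1+\tau}\in(0,2],\qquad
    P:=\bigl(\cM_\theta\cE(f)\bigr)^{\frac1{1+\tau}}
       \bigl(\cN_\theta I^2\bigr)^{\frac\tau{1+\tau}},\qquad
    Z:=\cM_\theta\cN_\theta J.
  \]
  By \eqref{eq:abc}, $\gamma=b/(b+m)$, and \eqref{eq:nash} is the statement
  $U\leq C_1R_1^2P^{1-\gamma}Z^\gamma$. If $0<P\leq Z$, it follows from the
  choice $R=R_1(Z/P)^{1/(b+m)}$. If $P>Z$, it follows from $U\leq J\leq Z$.
  If $P=0$, let $R\to\infty$.
\end{proof}

\section{Heat kernel estimates}\label{sec:hk}

\subsection{A criterion for on-diagonal decay}

We first treat speed measures that dominate $\mu_m$. The following criterion
makes no use of Assumption~\ref{ass:graph}.

\begin{prop}\label{prop:criterion}
  Let $m\geq2$ and $m>d/2$. There are $\varepsilon\in(0,1]$ and $C_3<\infty$,
  depending only on $d$ and $m$, with the following property. Let
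  $\pi\geq1\vee\mu_m$ be a speed measure, and suppose that for some
  $S\geq0$ and $R_1\geq1$,
  \begin{equation}\label{eq:hyp}
    \norm{f}{2}{B(R),\pi}^2\;\leq\;
    \varepsilon R^2\,\cE(f)+S\,R^{-d}\,\norm{f}{1}{B(R),\pi}^2
  \end{equation}
  for all $R\geq R_1$ and all finitely supported $f$. Then
  \[
    p_\pi(t,o,o)\;\leq\;C_3\,(R_1^d+S)\,t^{-d/2},\qquad t>0.
  \]
\end{prop}

The long-range jumps enter the proof only through the next lemma.

\begin{lemma}\label{lem:weight}
  Let $m\geq2$, $R\geq1$ and $\phi(x):=(1\vee(|x|/R))^m$. For every finitely
  supported $u$,
  \[
    2\,\cE(u,\phi^2u)\;\geq\;
    2\,\cE(\phi u)-4^mR^{-2}\,\norm{\phi u}{2}{\bV,\mu_m}^2.
  \]
\end{lemma}

\begin{proof}
  Put $v:=\phi u$. For $x\neq y$, let $w$ be the larger of $\phi(x)/\phi(y)$
  and $\phi(y)/\phi(x)$. Expanding both sides shows that
  \[
    \bigl(u(x)-u(y)\bigr)\bigl((\phi^2u)(x)-(\phi^2u)(y)\bigr)
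    \;=\;\bigl(v(x)-v(y)\bigr)^2-\frac{(w-1)^2}{w}\,v(x)v(y).
  \]
  By the triangle inequality, $1\leq w\leq(1+z)^m$ with $z:=d(x,y)/R$. If
  $z\leq1$, then $w-1\leq2^mz$ by convexity. If $z\geq1$, then
  $w\leq2^mz^m$. In either case
  \[
    \frac{(w-1)^2}{w}\;\leq\;4^m\,(z^2\vee z^m)\;\leq\;4^mR^{-2}\,d(x,y)^m.
  \]
  Now use $|v(x)v(y)|\leq\frac12(v(x)^2+v(y)^2)$, multiply by $W(x,y)$ and
  sum over $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Since $m>d/2$, we can fix $K\geq1$ such that
  \[
    \lambda:=m-4^m/K\;>\;d/2,
  \]
  and we set $\varepsilon:=2/(mK)$. Let $Q\ni o$ be finite, and let
  $u_t:=p_\pi^Q(t,o,\cdot)$ be the heat kernel of the walk killed on leaving
  $Q$. Thus $u_t$ vanishes outside $Q$, $\norm{u_t}{1}{\bV,\pi}\leq1$, and
  $\sum_xg(x)\,\partial_tu_t(x)\,\pi(x)=-\cE(u_t,g)$ for all $g$ supported in
  $Q$. Define
  \begin{gather*}
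    T:=t+R_1^2,\qquad R:=\sqrt{KT}\geq R_1,\qquad
    \phi_t(x):=\bigl(1\vee(|x|/R)\bigr)^m,\\
    v_t:=\phi_tu_t,\qquad F(t):=\norm{v_t}{2}{\bV,\pi}^2.
  \end{gather*}
  The function $F$ is continuous and piecewise $C^1$. Except at finitely many
  times, we have $\partial_t\phi_t^2=-(m/T)\,\phi_t^2\,\one_{\bV\setminus B(R)}$
  on $Q$. Together with Lemma~\ref{lem:weight} and $\mu_m\leq\pi$, this gives
  \begin{align*}
    F'(t)
    &\;=\;-2\,\cE(u_t,\phi_t^2u_t)
      -\frac mT\Bigl(F(t)-\norm{v_t}{2}{B(R),\pi}^2\Bigr)\\
    &\;\leq\;-\frac\lambda T\,F(t)-2\,\cE(v_t)
      +\frac mT\,\norm{v_t}{2}{B(R),\pi}^2.
  \end{align*}
  We bound the last term by \eqref{eq:hyp}. Since $v_t=u_t$ on $B(R)$, we
  have $\norm{v_t}{1}{B(R),\pi}\leq1$. Since $m\varepsilon R^2/T=2$, the
  energy terms cancel. We are left with
  \begin{equation}\label{eq:ode}
    F'(t)\;\leq\;-\frac\lambda T\,F(t)+m\,S\,T^{-1-d/2}.
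  \end{equation}
  Multiply by $T^\lambda$ and integrate. As $F(0)=1/\pi(o)\leq1$ and
  $\lambda>d/2$,
  \[
    F(t)\;\leq\;\Bigl(\frac{R_1^2}{T}\Bigr)^{\lambda}
      +\frac{mS}{\lambda-d/2}\,T^{-d/2}
    \;\leq\;\Bigl(R_1^d+\frac{mS}{\lambda-d/2}\Bigr)\,t^{-d/2}.
  \]
  Finally, $p_\pi^Q(2t,o,o)=\norm{u_t}{2}{\bV,\pi}^2\leq F(t)$, and we let
  $Q\uparrow\bV$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hk}}\label{sec:timechange}

Let $\pi:=1\vee\mu_m\vee\theta$. Then $\cM_\pi\leq\cM_0$ and $\cN_\pi=1$. So
\eqref{eq:super}, applied to $\pi$, gives \eqref{eq:hyp} with
$S=c\,\cM_0^{1/\kappa}$, and Proposition~\ref{prop:criterion} yields
\begin{equation}\label{eq:hkpi}
  p_\pi(t,o,o)\;\leq\;c\,\bigl(R_1^d+\cM_0^{1/\kappa}\bigr)\,t^{-d/2},
  \qquad t>0.
\end{equation}

Let $Y$ be the walk with speed measure $\pi$. Its total jump rates are at most
one, so it does not explode. Put
$A_r:=\int_0^r(\theta/\pi)(Y_s)\,\dd s$, and note that $A_r\leq r$. The
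minimal walk with speed measure $\theta$ is realised by $X_{A_r}=Y_r$, with
lifetime $A_\infty$. The substitution $s=A_r$ gives
\[
  \frac1{\theta(o)}\int_t^\infty\one_{\{X_s=o\}}\,\dd s
  \;=\;\frac1{\pi(o)}\int_0^\infty\one_{\{Y_r=o,\,A_r>t\}}\,\dd r
  \;\leq\;\frac1{\pi(o)}\int_t^\infty\one_{\{Y_r=o\}}\,\dd r.
\]
By the spectral theorem, $s\mapsto p_\theta(s,o,o)$ is non-increasing. Taking
expectations, we therefore obtain
\[
  t\,p_\theta(2t,o,o)\;\leq\;\int_t^\infty p_\theta(s,o,o)\,\dd s
  \;\leq\;\int_t^\infty p_\pi(r,o,o)\,\dd r.
\]
Since $d\geq3$, inserting \eqref{eq:hkpi} proves \eqref{eq:hk}. \qed

\appendix
\section{The prefactor in the anchored Nash inequalities}

\subsection{Linear dependence for \texorpdfstring{$d\geq3$}{d at least 3}}

We prove the last assertion of Theorem~\ref{thm:nash} by moving the annulus of
Section~\ref{sec:anchored} further out, and we keep the notation used there.
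Put $\zeta:=1-d\kappa/2$. Since $d/p<2$ and $d\geq3$,
\[
  2-d+\frac dp\;\leq\;\frac12+\frac d{4p}\;\leq\;\zeta.
\]
For $R\geq R_1$, let $B_j:=B(\Lambda^jR)$ and
$\Delta_j:=\Norm{f-(f)_{B_j}}{\rho_*,B_j}$. We have
$\Norm{\theta}{p,B_0}\leq c\,\Lambda^{jd/p}\Norm{\theta}{p,B_j}$, so
Lemma~\ref{lem:sobolev} gives
\[
  |B_0|\,\Norm{\theta}{p,B_0}\,\Delta_j^2
  \;\leq\;c\,\cM\,\Lambda^{j\zeta}R^2\,\cE(f).
\]
Moreover $|(f)_{B_{j-1}}-(f)_{B_j}|\leq c\,\Delta_j$. Combining this with
\eqref{eq:annulus} at radius $\Lambda^{n-1}R$, we get for every $n\geq1$
\[
  \Norm{f}{\rho_*,B_0}\;\leq\;c\sum_{j=0}^n\Delta_j
  +c\,\bigl(\cM\,|B_0|^{-1}\Lambda^{-nm}R^{-m}J\bigr)^{1/2}.
\]
Now $U\leq|B_0|\,\Norm{\theta}{p,B_0}\Norm{f}{\rho_*,B_0}^2+R^{-m}J$. Summing
the geometric series, we find
\[
  U\;\leq\;c\,\cM\,\Lambda^{n\zeta}R^2\,\cE(f)
  +c\,\bigl(1+\cM^2\Lambda^{-nm}\bigr)R^{-m}J.
\]
Take the least $n\geq1$ with $\Lambda^{nm}\geq\cM^2$. Then
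\eqref{eq:poincare} holds with $D$ replaced by the larger quantity
$\cM^{1+2\zeta/m}R^2\cE(f)$ and with $H$ replaced by $R^{-m}J$. The bounds
\eqref{eq:local} and \eqref{eq:tail} remain true after these replacements.
Step~2 now gives \eqref{eq:nash} with $\cM^{\alpha+\beta+2\zeta\alpha/m}$ in
place of $\cM_\theta^{\alpha+\gamma}\cN_\theta^{\beta+\gamma}$. This exponent
is at most one, because
$2\zeta\alpha/m\leq(2-d\tau)\alpha/m=\gamma$. \qed

\subsection{An example for \texorpdfstring{$d=2$}{d=2}}\label{app:two}

On $\bbZ^2$ take $p=9/8$, $q=\infty$ and $m=6$, so that $\kappa=1/18$. For an
integer $n\geq1$, let $\theta(o)=n^4$ and $\theta=n^{-4}$ elsewhere. Let
$W(x,y)=(n\wedge(|x|\vee|y|))^{-16/9}$ for $x\sim y$, and $W(x,y)=0$
otherwise. Then
\[
  \Norm{1\vee\theta}{p,B(R)}\leq1+c\,n^4R^{-16/9},\qquad
  \Norm{1\vee\nu}{\infty,B(R)}\leq c\,(n\wedge R)^{16/9},\qquad
  \cN_\theta\leq n^4,
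\]
and hence $\cM\leq c\,n^4$. The function $f(x)=1\wedge(2-|x|/n)_+$ satisfies
$U\geq n^4$, $\cE(f)\leq c\,n^{-16/9}$ and $I,J\leq c\,n^4$. For every
$\tau\in[0,\kappa]$ it follows that
\[
  \frac{\cM\,\cE(f)^\alpha I^{2\beta}J^\gamma}{U}
  \;\leq\;c\,n^{\alpha(20\tau/3-4/9)}\;\leq\;c\,n^{-2\alpha/27}
  \;\underset{n\to\infty}{\longrightarrow}\;0.
\]
Thus the last assertion of Theorem~\ref{thm:nash} does not extend to $d=2$.

\end{document}
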